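# The α-determinant of a Wigner matrix on the support of its zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koehler and Leung determined the asymptotics of $\det_\alpha(zI-M_n)$ for a Wigner matrix $M_n$, when $z$ lies outside a segment ($|\alpha|\le1$) or outside an ellipse ($|\alpha|>1$). We treat the excluded sets, under the same moment assumptions. For $|\alpha|>1$ we find the size of the polynomial inside the ellipse and prove that its zeros fill the ellipse uniformly. This answers their open question, except at $\alpha=2$ for real matrices. For $0<|\alpha|<1$ we extend their functional limit onto the segment and locate every zero to within $o(1/n)$.

## 1. Introduction

Let $\det_\alpha A=\sum_{\sigma\in\mathfrak S_n}\alpha^{n-\mathrm{cyc}(\sigma)}\prod_iA_{i\sigma(i)}$. We use the model of [KL]. The Hermitian matrix $M=M_n$ has independent entries $M_{ij}=\xi_{ij}/\sqrt n$ for $i<j$ and $M_{ii}=\eta_i/\sqrt n$. The $\xi_{ij}$ are copies of a variable $\xi$ with
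$$\mathbb E\xi=0,\qquad \mathbb E|\xi|^2=1,\qquad \mathbb E|\xi|^4<\infty .$$
The $\eta_i$ are i.i.d., real and centered, with variance $v<\infty$. Put $\theta=\mathbb E\xi^2$.

Fix $\alpha\ne0$ and put $\beta=\sqrt{-\alpha}$. Let $p_n(z)=\det_\alpha(zI-M)$, with zeros $z_1,\dots,z_n$, and let
$$\mathcal E_\alpha=\beta[-2,2]\quad(|\alpha|\le1),\qquad \mathcal E_\alpha=\{w-\alpha\bar w:|w|\le1\}\quad(|\alpha|>1).$$
The second set is a filled ellipse with semiaxes $|\alpha|\pm1$.

### Previous results

Let $S(\tau)=\sum_{\ell\ge1}G_\ell\tau^\ell$ be the Gaussian series of [KL, §3.2]. The $G_\ell$ are independent, real and centered, with explicit variances $O(1/\ell)$. Put
$$\mathsf h(\omega)=\frac{S(\beta\omega)}\alpha-\frac{\mathbb E[S(\beta\omega)^2]}{2\alpha^2},\qquad|\omega|<1/|\beta|.$$
The main theorem of Koehler and Leung [KL, Theorem 3.3] states that
$$\frac{p_n(z)}{\mathbb Ep_n(z)}\Rightarrow e^{\mathsf h(\omega)},\qquad z=\beta(\omega+\omega^{-1}),\quad|\omega|<\min(1,1/|\beta|),\tag{1}$$
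locally uniformly on $\mathbb C\setminus\mathcal E_\alpha$ and jointly in $\alpha$. They deduce that all zeros lie within $o(1)$ of $\mathcal E_\alpha$, and that the zeros follow a semicircle law when $|\alpha|\le1$. The Gaussian case $\alpha=1$ of that law is due to Feng and Yao [FY]. For $|\alpha|>1$, [KL, Appendix C] leaves open whether the zero measures converge and whether the zeros fill the ellipse.

The closest other results that I know of are these.

- Han and Song [HS] compare $\log|\det|$ and $\log|\mathrm{per}|$ with their second moments, obtaining circular and elliptic laws. Their matrices are non-Hermitian and their entry laws have no atoms.
- Assiotis [A] proves cases of the Hall–Ho conjecture [HH] on heat-evolved ordinary characteristic polynomials.
- Kwan and Sauermann [KS] find the size of the permanent of a symmetric sign matrix up to a factor $n^{o(n)}$.
- Ravichandran and Leake [RL] prove that $p_n$ is real-rooted when $-1/\alpha$ is a positive integer.

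None of these gives the zero law for $|\alpha|>1$.

### New results

Call the model *real* if $\xi\in\mathbb R$ almost surely. Put $\mathfrak b=2$ for real models and $\mathfrak b=1$ otherwise. Call $\alpha$ *nonresonant* if $\mathfrak b/\alpha\notin\{1,2,3,\dots\}$. **Every $|\alpha|>1$ is nonresonant, except $\alpha=2$ in a real model.** The model is *antisymmetric* if $(\theta,v)=(-1,0)$. In that case $p_n(0)=0$ for odd $n$.

**Theorem 1 (inside the ellipse).** Let $|\alpha|>1$ be nonresonant, and put
$$\mathcal U(z)=\log|\alpha|-\frac12+\frac{|z|^2+\operatorname{Re}(z^2/\alpha)}{2(|\alpha|^2-1)}.$$
Let $\Omega$ be the interior of $\mathcal E_\alpha$, with $0$ removed if the model is antisymmetric.

(a) For every compact $K\subset\Omega$,
$$\sup_{z\in K}\mathbb P\Big(\big|\log|p_n(z)|-n\,\mathcal U(z)\big|>n^{0.95}\Big)\to0 .$$

(b) The measure $\frac1n\sum_j\delta_{z_j}$ converges weakly in probability to the uniform distribution on $\mathcal E_\alpha$.

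(c) If $z_0\in\Omega$, $n^{-1/50}\le r_n\to0$ and $\varphi\in C_c^\infty(\mathbb C)$, then in probability
$$\frac1{nr_n^2}\sum_{j=1}^n\varphi\Big(\frac{z_j-z_0}{r_n}\Big)\to\frac1{\pi(|\alpha|^2-1)}\int\varphi\,dA .$$

Every disk in the ellipse therefore contains order $n$ zeros. So for these $\alpha$ the domain of (1) cannot be enlarged.

For the next theorem, let $\mathrm{He}_r(x;\sigma)$ be the monic Hermite polynomial with variance parameter $\sigma$, and let $H_r=\mathrm{He}_r(\cdot\,;1/n)$. If $|\alpha|<1$, then $\mathsf h$ is holomorphic beyond the unit circle. For $t=\omega+\omega^{-1}$ with $|\omega|=1$, define
$$\Theta(t,\zeta)=\frac{e^{\mathsf h(\omega)+\omega\zeta}-e^{\mathsf h(1/\omega)+\zeta/\omega}}{\omega-\omega^{-1}},\qquad Y(t)=-\frac{\mathsf h(\omega)-\mathsf h(1/\omega)}{\omega-\omega^{-1}},$$
by continuity at $t=\pm2$. Then $Y$ is a smooth Gaussian process on $[-2,2]$.

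**Theorem 2 (on the segment).** Let $0<|\alpha|<1$, and let $t_1<\dots<t_n$ be the zeros of $H_n$. The polynomials $p_n$ and the series $S$ can be realized on one probability space so that the following hold almost surely.

(a) For every $L$,
$$\max_j\sup_{|\zeta|\le L}\left|\frac{p_n(\beta(t_j+\zeta/n))}{\beta^nH_{n-1}(t_j)}-\Theta(t_j,\zeta)\right|\to0 .$$

(b) The zeros can be labeled so that $z_j=\beta\big(t_j+Y(t_j)/n\big)+o(1/n)$, uniformly in $j$.

(c) For large $n$ all zeros are simple. If $-1<\alpha<0$, they are also all real.

Part (b) contains (1) at these $\alpha$. Indeed, for $x=\omega+\omega^{-1}$ with $|\omega|<1$, it gives
$$\frac{p_n(\beta x)}{\mathbb Ep_n(\beta x)}\to\exp\Big(-\int\frac{Y(t)}{x-t}\,d\mu_{\rm sc}(t)\Big)=e^{\mathsf h(\omega)},$$
where $\mu_{\rm sc}$ is the semicircle law.

**Theorem 3 (size at every point).** Let $\alpha$ be nonresonant, of any modulus, and suppose the model is not antisymmetric. For every compact $K\subset\mathbb C$,
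$$\sup_{z\in K}\mathbb P\Big(\big|\log|p_n(z)|-\tfrac12\log\mathbb E|p_n(z)|^2\big|>n^{0.95}\Big)\to0 .$$

All three theorems allow discrete entries, such as random signs. The exponents are not optimized. I do not determine the zero law for real models at $\alpha=2$, and I prove nothing new at $\alpha=1$.

### Method

The difficulty in Theorems 1 and 3 is the lower bound on $|p_n(z)|$, since no eigenvalues or singular values represent $p_n$. We proceed in three steps.

1. Derivatives of order $o(n)$ of the ordinary characteristic polynomial, taken in the matrix entries, approximately span all polynomials of lower degree (§3).
2. A differential operator of order $o(n)$ converts the cycle expansion of $\det_\alpha$ into that of $\det$, with a tiny error (§4). Hence some derivative of $\det_\alpha$ is large.
3. Exposing $o(n)$ further rows turns a large derivative into a large value (§5).

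## 2. Preliminaries

Constants $c,C>0$ depend only on $\alpha$, the entry laws and fixed compact sets. We take $n$ large. "Whp" means with probability $1-o(1)$, and $(a)_r=a(a-1)\cdots(a-r+1)$.

### Hermite polynomials

Let $\mathcal P_r$ be the space of polynomials in $x$ of degree at most $r$. As in [FY], we use the norm of $L^2(\mathcal N(0,1/n))$. The $H_r$ are orthogonal, with $\|H_r\|^2=r!/n^r$ and $H_r'=rH_{r-1}$. So differentiation has norm at most $n$ on $\mathcal P_n$, and
$$\|f(\cdot+a)\|\le e^{n|a|}\|f\|\qquad(f\in\mathcal P_n,\ a\in\mathbb C).\tag{2}$$

For $\nu\le n$, the zeros $t_i$ of $H_\nu$ are simple and lie in $(-2,2)$. The polynomials $\ell_i=H_\nu/(x-t_i)$ form an orthogonal basis of $\mathcal P_{\nu-1}$, because for $i\neq j$ the product $\ell_i\ell_j$ is $H_\nu$ times a polynomial of degree $\nu-2$. Since $\sum_i\ell_i=\nu H_{\nu-1}$,
$$\|\ell_i\|^2=\nu\|H_{\nu-1}\|^2=n\|H_\nu\|^2.\tag{3}$$
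For a linear functional $\Lambda$ on $\mathcal P_n$, let $\|\Lambda\|_r$ denote its norm on $\mathcal P_r$.

### The cycle expansion

Regard the $M_{ij}$ as $n^2$ separate variables, with partial derivatives $\partial_{ij}$. Cycles are directed and may have length 1. For a cycle $\mathsf c$, let $X_{\mathsf c}$ be the product of the $M_{ij}$ over its arcs, except that a 2-cycle has $X_{\mathsf c}=M_{ij}M_{ji}-1/n$.

A *family* $\mathcal F$ is a set of vertex-disjoint cycles. It has $|\mathcal F|$ cycles and covers $d(\mathcal F)$ vertices. Put $X_{\mathcal F}=\prod_{\mathsf c\in\mathcal F}X_{\mathsf c}$. For $V\subset[n]$ and $N\in\mathbb C$, define
$$Z_N(V)=\sum_{\mathcal F\text{ in }V}N^{|\mathcal F|}X_{\mathcal F}\,H_{|V|-d(\mathcal F)}\in\mathcal P_n .$$

In $\det_\alpha(zI-M_V)$, write the weight of each transposition as $\alpha/n+\alpha X_{\mathsf c}$, and that of each fixed point as $z-X_{\mathsf c}$. Summing the constant parts over matchings gives the resummation of [KL, Proposition 6.1]:
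$$\det\nolimits_\alpha(zI-M_V)=\sum_{\mathcal F\text{ in }V}(-\alpha)^{d(\mathcal F)}\alpha^{-|\mathcal F|}X_{\mathcal F}\,\mathrm{He}_{|V|-d(\mathcal F)}(z;-\alpha/n).\tag{4}$$
From now on $N=1/\alpha$. Define the functional $\Lambda_z$ by $\Lambda_zH_r=(-\alpha)^{-r}\mathrm{He}_r(z;-\alpha/n)$. Then (4) gives
$$p_n(z)=(-\alpha)^n\Lambda_zZ_N([n]),\qquad Z_{-1}(V)=\det(xI-M_V).\tag{5}$$

**Lemma 4.** Let $|V|=\nu\le n$, and let
$$\Gamma=\sum_{\mathcal F\text{ in }V}e(\mathcal F)X_{\mathcal F}H_{\nu-d(\mathcal F)},$$
with deterministic coefficients satisfying $|e(\mathcal F)|\le b^{|\mathcal F|}$ for a constant $b$. For every multi-index $\gamma$,
$$\mathbb E\|\partial^\gamma\Gamma\|^2\le n^{C+|\gamma|}\|H_\nu\|^2 .$$
Suppose also that $R\subset V$ has $k$ elements, and that $e(\mathcal F)=0$ unless the cycles of $\mathcal F$ avoiding $R$ cover more than $k$ vertices. Then the bound holds with an extra factor $e^{-k^2/n}$.

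*Proof.* The derivative $\partial^\gamma X_{\mathcal F}$ vanishes unless $\gamma$ is a set of arcs of $\mathcal F$. In that case it is a product of independent centered factors, attached to distinct unordered pairs $\{i,j\}$ (allowing $i=j$). Its second moment is at most $C_0^{|\mathcal F|}n^{|\gamma|-d(\mathcal F)}$, where $C_0=\max(1,v,\operatorname{Var}|\xi|^2)$.

Two such products are orthogonal unless they use the same pairs. These pairs and $\gamma$ determine $\mathcal F$ up to reversing cycles, which leaves at most $2^{|\mathcal F|}$ choices. Also $\|H_{\nu-d}\|^2=\|H_\nu\|^2n^d/(\nu)_d$. So for an integer $B\ge2C_0b^2$,
$$\mathbb E\|\partial^\gamma\Gamma\|^2\le n^{|\gamma|}\|H_\nu\|^2\sum_{e(\mathcal F)\ne0}\frac{B^{|\mathcal F|}}{(\nu)_{d(\mathcal F)}} .$$

We have $\sum_{\sigma\in\mathfrak S_a}B^{\mathrm{cyc}(\sigma)}=B(B+1)\cdots(B+a-1)\le a!\,(n+1)^B$. Consider the families whose cycles avoiding $R$ cover $a$ vertices and whose other cycles cover $a'$ vertices. They contribute at most
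$$\frac{(\nu-k)_a(\nu-a)_{a'}}{(\nu)_{a+a'}}(n+1)^{2B}\le e^{-ka/n}(n+1)^{2B}.$$
Sum over $a$ and $a'$, taking $R=\emptyset$ for the first claim. ∎

### Derivatives and scales

In a non-real model put $D_{ij}=\partial_{ij}$. In a real model put $D_{ii}=\partial_{ii}$ and $D_{ij}=\partial_{ij}+\partial_{ji}$ for $i\ne j$. The latter are the coordinate derivatives on symmetric matrices, and in a real model all identities are understood on that space. Let $D^\gamma$ denote a product of $|\gamma|$ of the $D_{ij}$.

In §§3–6 we use the scales
$$s=\lceil10n^{0.8}\rceil,\quad k=\lceil n^{0.92}\rceil,\quad q=\lceil n^{0.93}\rceil,\quad\nu=n-\lceil n^{0.94}\rceil .$$

## 3. Derivatives of the characteristic polynomial

**Proposition 5.** Whp, every linear functional $\Lambda$ satisfies
$$\max_{|\gamma|\le s+1}|\Lambda D^\gamma Z_{-1}([\nu])|\ge n^{-3s}\|H_\nu\|\,\|\Lambda\|_{\nu-1}.$$

*Proof.* Write $\chi=Z_{-1}([\nu])=\prod_j(x-\lambda_j)$. List the eigenvalues $\lambda_j$ and the zeros $t_j$ of $H_\nu$ in increasing order, and put $\delta_j=\lambda_j-t_j$.

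**Step 1: whp $\sum_j|\delta_j|\le n^{0.6}$.** This is an argument of Erdős–Turán type. By Lemma 4 and Markov's inequality, whp $\|\chi\|\le n^C\|H_\nu\|$. Also, whp $\sum\lambda_j^2\le n\log n$.

Write $\chi=H_\nu+\sum a_i\ell_i$. By (3), $\sum|a_i|\le n^C$. So $F=\chi/H_\nu$ satisfies $|F(x)|\le1+n^C/|\operatorname{Im}x|$.

The function $u\mapsto F(u+1/u)$ is holomorphic in the unit disk and equals $1$ at $0$. Hence, on each circle $|u|=r<1$, the mean of $|\log|F||$ is at most twice the mean of $\log^+|F|$. Integrating over $1/10<r<1$ and changing variables gives
$$\int_{|x|\le4}\big|\log|F|\big|\,dA\le C\log n .$$

Let $0\le\psi\le1$ be smooth, equal to $1$ on $|x|\le3$ and supported in $|x|<4$. For $\varphi\in C^2(\mathbb R)$, integrate $\log|F|$ against the Laplacian of $\psi(x)\varphi(\operatorname{Re}x)$. This gives
$$\Big|\sum_j\psi(\lambda_j)\varphi(\lambda_j)-\sum_j\varphi(t_j)\Big|\le C\|\varphi\|_{C^2[-4,4]}\log n .$$
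Taking $\varphi=1$ shows that $\sum_j(1-\psi(\lambda_j))\le C\log n$.

Now let $\varphi$ be 1-Lipschitz with $\varphi(0)=0$. Mollify it at scale $n^{-1/2}$ and use $|\lambda_j|\le\sqrt{n\log n}$. We obtain
$$\Big|\sum_j\varphi(\lambda_j)-\sum_j\varphi(t_j)\Big|\le C\sqrt n\log^2n .$$
By Kantorovich duality on the line, the supremum of the left side is $\sum|\delta_j|$.

**Step 2: Taylor expansion.** By (3), some $i$ satisfies $|\Lambda\ell_i|\ge\|H_\nu\|\|\Lambda\|_{\nu-1}$. Put
$$G(\zeta)=\prod_{j\ne i}(x-\lambda_j+\zeta\delta_j)\in\mathcal P_{\nu-1},\qquad\text{so that }G(1)=\ell_i .$$
Let $\varepsilon=n^{-0.2}$. For real $x$ and $|\zeta|=2$,
$$|x-\lambda_j+\zeta\delta_j|\le|x+\mathrm i\varepsilon-t_j|\,(1+3|\delta_j|/\varepsilon).$$
So Step 1 and (2) give $\|G(\zeta)\|\le e^{4n^{0.8}}\|\ell_i\|$.

Let $G_s$ be the Taylor polynomial of $G$ at $\zeta=0$ of degree $s$. By Cauchy's estimates,
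$$\|G(1)-G_s(1)\|\le2^{-s}e^{4n^{0.8}}\|\ell_i\|\le\tfrac12\|H_\nu\|.$$
Hence $|\Lambda G_s(1)|\ge\frac12\|H_\nu\|\|\Lambda\|_{\nu-1}$.

Now $G_s(1)$ is a combination of the polynomials $\chi_T=\prod_{j\notin T}(x-\lambda_j)$ with $|T|\le s+1$. Its coefficients have absolute sum at most $\sum_{r\le s}n^{0.6r}\le n^s/2$.

Let $u_j$ be orthonormal eigenvectors, chosen real in a real model. Up to sign, $\chi_T$ is the mixed derivative of $\det(xI-M_{[\nu]})$ in the directions $u_ju_j^*$, $j\in T$. Each of these directional derivatives is a combination of the $D_{ab}$ with absolute coefficient sum at most $n$. Therefore
$$|\Lambda G_s(1)|\le\tfrac12n^{2s+1}\max_{|\gamma|\le s+1}|\Lambda D^\gamma\chi| .\qquad∎$$

## 4. Changing the weight of a cycle

In this section $V=[\nu]$ and $\alpha$ is nonresonant.

An *operator of size $L$* is a sum $\sum c_{\mu\gamma}M^\mu D^\gamma$, where the $M^\mu$ are monomials, $|\mu|+|\gamma|\le L$, and $\sum|c_{\mu\gamma}|\le n^L$. By Leibniz's rule, composing on the left with $M_{ij}$ or $D_{ij}$ raises the size by at most 1, as long as $L<n$.

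Call an expression *accessible* if it equals $\mathcal LZ_N(V)$ for an operator $\mathcal L$ of size $O(k)$. Accessibility is preserved by $O(k)$ compositions with operators of bounded size. It is also preserved by linear combinations with absolute coefficient sum $n^{O(k)}$.

**Proposition 6.** There is an expression $\Gamma$, satisfying both hypotheses of Lemma 4, such that $Z_{-1}(V)-\Gamma$ is accessible.

*Proof.* **Step 1: removing vertices.** Define $Z^{[u]}(U)$ like $Z_N(U)$, but with every Hermite index increased by $u$. Put
$$\mathcal N_i=M_{ii}\partial_{ii}+\tfrac12\sum_{l\ne i}(M_{il}\partial_{il}+M_{li}\partial_{li}).$$
This operator has bounded size in both kinds of model. For $i\in U$,
$$Z^{[u]}(U\setminus i)=N^{-1}D_{ii}Z^{[u]}(U),\tag{6}$$
$$Z^{[u+1]}(U\setminus i)=\Big(1-\mathcal N_i+\frac1{nN}\sum_{l\in U\setminus i}D_{ii}D_{ll}\Big)Z^{[u]}(U).$$
The first identity selects the loop at $i$. For the second, note that $\mathcal N_i$ kills the families that do not cover $i$. It fixes $X_{\mathsf c}$ for a cycle through $i$, except that for a 2-cycle it produces $X_{\mathsf c}+1/n$. The last term cancels this extra constant.

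Hence $Z^{[u]}(U)$ is accessible whenever $u\le|V\setminus U|\le4k$.

**Step 2: signed sums over paths.** Let $I=(i_1,\dots,i_r)$ and $J=(j_1,\dots,j_r)$ each consist of distinct elements of $U$, with $r\le k$. Put
$$W^{[u]}(U;I,J)=\sum_{\rho\in\mathfrak S_r}\operatorname{sgn}\rho\sum_PM^P\,Z^{[u]}(U\setminus P).$$
Here $P$ runs over systems of vertex-disjoint directed paths in $U$ from $j_a$ to $i_{\rho(a)}$, and $M^P$ is the product of the entries along them. One-vertex paths are allowed.

A vertex common to $I$ and $J$ must be a one-vertex path. Deleting it from $U$, $I$ and $J$ changes $W^{[u]}$ by at most a sign. For disjoint $I$ and $J$ we claim the following variant of Cayley's identity:
$$\det(D_{i_aj_b})_{a,b\le r}\;Z^{[u]}(U)=(\mathfrak bN)_r\,W^{[u]}(U;I,J).\tag{7}$$

In a non-real model, $\prod_a\partial_{i_aj_{\pi(a)}}$ selects the families containing these arcs and erases the arcs. The affected cycles become a path system with some permutation $\rho$, and there were $\mathrm{cyc}(\pi\rho)$ such cycles. So (7) follows from
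$$\sum_\pi\operatorname{sgn}\pi\;N^{\mathrm{cyc}(\pi\rho)}=\operatorname{sgn}\rho\;(N)_r .$$

In a real model, $\prod_aD_{i_aj_{\pi(a)}}$ gives a sum over systems $P$ of disjoint undirected paths whose endpoints pair off $I\cup J$. Each cycle formed by $P$ and the edges $\{i_a,j_{\pi(a)}\}$ has weight $2N$, because it has two orientations. This holds for 2-cycles too, since $D_{ij}(M_{ij}M_{ji})=2M_{ij}$.

If $P$ joins $i_a$ to $i_b$, then exchanging $\pi(a)$ and $\pi(b)$ preserves the number of cycles and changes the sign. Such systems therefore cancel. In all other systems every path joins $J$ to $I$, and the previous computation applies with $2N$ in place of $N$. This proves (7).

Nonresonance gives $|(\mathfrak bN)_r|\ge c^r$. Hence $W^{[u]}(U;I,J)$ is accessible whenever $u\le|V\setminus U|\le3k$.

**Step 3: cycles meeting a fixed set.** Fix $R\subset V$ with $|R|=k$. Let $R\subset V'\subset V$ with $|V\setminus V'|\le k$. Define $Z^R(V')$ like $Z_N(V')$, but give the cycles meeting $R$ weight $-1$ instead of $N$. We show that $Z^R(V')$ is accessible.

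Expand the factor $M_{ij}M_{ji}-1/n$ of each 2-cycle meeting $R$. Choosing the constant term amounts to deleting its two vertices. Group the resulting terms according to

- the deleted pairs;
- the uncovered vertices of $R$, of which there are $u$, say;
- the set $\mu$ of remaining arcs with an endpoint in $R$.

There are $n^{O(k)}$ groups, and $|\mu|\le2k$. Let $U$ be $V'\setminus R$ without the deleted vertices. Then $u\le|V\setminus U|\le3k$.

The arcs of $\mu$ form $c_0$ cycles inside $R$ and $r\le k$ passages through $R$, the $a$th running from $i_a\in U$ to $j_a\in U$. The ways to close these passages into cycles are exactly the path systems of Step 2. The cycles meeting $R$ then have total sign
$$(-1)^{c_0+\mathrm{cyc}(\rho)}=(-1)^{c_0+r}\operatorname{sgn}\rho .$$
The cycles avoiding $R$ sum to $Z^{[u]}(U\setminus P)$. So each group equals $M^\mu W^{[u]}(U;I,J)$ times a scalar of modulus at most 1. Thus $Z^R(V')$ is accessible.

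**Step 4: the other cycles.** Write $-1=N+(-1-N)$ for each cycle avoiding $R$. Then
$$Z_{-1}(V)=\sum_{\mathcal G\text{ in }V\setminus R}(-1-N)^{|\mathcal G|}X_{\mathcal G}\,Z^R(V\setminus\mathcal G),$$
where $V\setminus\mathcal G$ is the set of vertices not covered by $\mathcal G$. The $n^{O(k)}$ terms with $d(\mathcal G)\le k$ have an accessible sum. Let $\Gamma$ be the sum of the other terms. It satisfies both hypotheses of Lemma 4, with $b=|N|+|1+N|$. ∎

**Corollary 7.** Whp, every linear functional $\Lambda$ satisfies
$$\max_{|\gamma|\le q}|\Lambda D^\gamma Z_N([\nu])|\ge n^{-q}\|H_\nu\|\,\|\Lambda\|_{\nu-1}.$$

*Proof.* There are $n^{O(s)}$ multi-indices with $|\gamma|\le s+1$, and $k^2/n\ge n^{0.84}\gg s\log n$. By Lemma 4 and a union bound, whp all of them satisfy $\|D^\gamma\Gamma\|\le\frac12n^{-3s}\|H_\nu\|$. Also $D^\gamma\Gamma\in\mathcal P_{\nu-1}$. By Proposition 5, one of these multi-indices satisfies
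$$|\Lambda D^\gamma(Z_{-1}(V)-\Gamma)|\ge\tfrac12n^{-3s}\|H_\nu\|\|\Lambda\|_{\nu-1}.$$
The expression $D^\gamma(Z_{-1}(V)-\Gamma)$ is accessible, and whp all $|M_{ij}|\le n$. So the left side is at most $n^{Ck}\max_{|\gamma'|\le Ck}|\Lambda D^{\gamma'}Z_N(V)|$. Finally, $k=o(q)$. ∎

## 5. From a large derivative to a large value

The exposure scheme below is modeled on those of Tao and Vu [TV] and Kwan and Sauermann [KS].

We use the following result of Diakonikolas, Raghavendra, Servedio and Tan [DRST, Theorem 1.2]. Let $f$ be the sign of a real polynomial of degree $d$ on $\{\pm1\}^m$. For a uniform input, the expected number of coordinates whose flip changes $f$ is at most $2m^{1-1/2^d}$.

**Lemma 8.** Let $y_1,\dots,y_m$ be independent random vectors. Let each of $g_1,\dots,g_m$ be a sum of complex functions of at most four of the $y_i$. Put $e_j=\mathbf 1\{|g_j|\ge\lambda\}$, and suppose that $\mathbb E[e_j\mid(y_i)_{i\ne j}]\ge c$ for every $j$. Then
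$$\mathbb P\Big(\sum_je_j<cm/2\Big)\le4c^{-2}m^{-1/256}.$$

*Proof.* Let $\Delta_i$ be the identity minus expectation over $y_i$. These operators are commuting orthogonal projections. The quantity $2\|\Delta_ie_j\|_2^2$ is the probability that resampling $y_i$ changes $e_j$.

Generate each $y_i$ by using a fair sign to choose between two independent samples. Given the samples, $|g_j|^2-\lambda^2$ is a polynomial of degree at most 8 in the signs. By [DRST], $\sum_i\|\Delta_ie_j\|_2^2\le m^{1-1/256}$. Therefore
$$\Big\|\sum_j\Delta_je_j\Big\|_2^2=\sum_{i,j}\langle\Delta_je_i,\Delta_ie_j\rangle\le\sum_{i,j}\|\Delta_ie_j\|_2^2\le m^{2-1/256}.$$
Since $\sum e_j\ge cm+\sum\Delta_je_j$, Chebyshev's inequality finishes the proof. ∎

**Proposition 9.** Suppose the model is not antisymmetric. Fix a linear functional $\Lambda$ and put $f(V)=\Lambda Z_N(V)$. Condition on $M_{[\nu]}$, and suppose that $|D^\gamma f([\nu])|=\lambda>0$ for some $|\gamma|\le q$. Then
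$$|f([n])|\ge n^{-C(n-\nu)}\lambda$$
with conditional probability $1-o(1)$, uniformly in $\Lambda$ and $M_{[\nu]}$.

*Proof.* **Differencing.** Let $g$ be a function of the matrix. Single out $r\le6$ independent entries and freeze all the others. Let $\nabla g$ be the mixed difference of $g$ between these entries and independent copies of them. It kills every term that does not involve all $r$ entries. It is a signed sum of $2^r$ variables, each distributed as $g$.

In each use below, $\nabla g$ lies in a fixed space of square-integrable variables of dimension at most 2. The $L^1$ and $L^2$ norms are equivalent on such a space. The Paley–Zygmund inequality and a union bound then give
$$\mathbb P\big(|g|\ge c\|\nabla g\|_2\big)\ge c .\tag{8}$$

Write $\delta,\delta_1,\delta_2,\dots$ for independent copies of $\xi-\xi'$, where $\xi'$ is an independent copy of $\xi$. A vertex is *fresh* if it exceeds all indices exposed so far.

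Let $i\ne j$ lie in $V$, and let $w$ be fresh. The terms of $f(V\cup w)$ involving both $\xi_{iw}$ and $\xi_{jw}$ sum to
$$M_{iw}M_{wj}\,\partial_{ij}f(V)+M_{jw}M_{wi}\,\partial_{ji}f(V).$$
Let $\mathcal O$ be any product of derivatives in entries indexed by $V$. Put $A=\mathcal O\partial_{ij}f(V)$ and $B=\mathcal O\partial_{ji}f(V)$. We use three moves.

*Move 1: remove a factor $\partial_{ij}+\partial_{ji}$.* Take $g=\mathcal Of(V\cup w)$, and difference in $\xi_{iw}$ and $\xi_{jw}$. Then $n\nabla g=A\delta_1\bar\delta_2+B\bar\delta_1\delta_2$, so
$$n^2\|\nabla g\|_2^2=4\big(|A|^2+|B|^2+2|\theta|^2\operatorname{Re}A\bar B\big)\ge2|A+B|^2 .$$

*Move 2: symmetrize a factor $\partial_{ij}$, in a non-real model.* Take $g=\mathcal O(\partial_{iw}+\partial_{wi})f(V\cup w)$, and difference in $\xi_{jw}$. Then
$$\sqrt n\,\nabla g=A\bar\delta+B\delta=(A+B)\delta-2\mathrm iA\operatorname{Im}\delta ,$$
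and $\|\operatorname{Im}\delta\|_2>0$. So either $\|\nabla g\|_2\ge c|A|/\sqrt n$, or $|A+B|\ge c|A|$. In the second case we simply replace $\partial_{ij}$ by $\partial_{ij}+\partial_{ji}$ and add no vertex.

*Move 3: add a cycle.* Let $Q$ be a set of $r\ge3$ vertices outside $V$, with a cyclic order. Take $g=f(V\cup Q)$, and difference in the entries along the cycle. Then
$$\nabla g=2Nn^{-r/2}f(V)\operatorname{Re}\Pi,$$
where $\Pi$ has one factor $\delta_a$ for each ascent of the cycle and one factor $\bar\delta_a$ for each descent.

- For a 4-cycle with two ascents, $\mathbb E(\operatorname{Re}\Pi)^2=8(1+|\theta|^4)>0$.
- For a triangle, $\mathbb E(\operatorname{Re}\Pi)^2=4(1+|\theta|^2\operatorname{Re}\theta)$. This is positive unless $\theta=-1$.
- If $\theta=-1$, then $v>0$. We can then add a single vertex by differencing in its diagonal entry, with $\|\nabla g\|_2=|Nf(V)|\sqrt{2v/n}$.

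**Stage 1: removing the derivatives.** Remove each factor $D_{ii}$ of $D^\gamma$ by (6), deleting the vertex $i$. Remove the other factors by Moves 2 and 1. Then apply Move 3 with an odd cycle at most three times, so that the number of vertices of $[n]$ outside the current set is divisible by 4.

For each move, make $\lceil\log^2n\rceil$ independent attempts with disjoint fresh vertices, and keep only the vertices of one successful attempt. By (8), all moves succeed except with probability $O(q(1-c)^{\log^2n})=o(1)$.

This exposes $O(q\log^2n)=o(n-\nu)$ new vertices. It produces a set $V_0$ with
$$|f(V_0)|\ge n^{-Cq}\lambda,\qquad n-|V_0|=4l,\qquad 4l\sim n-\nu .$$

**Stage 2: restoring almost all vertices.** The last $2l$ vertices of $[n]$ are still fresh. Split them into consecutive pairs $W_1,\dots,W_l$. Split the other $2l$ vertices outside $V_0$ into pairs $B_1,\dots,B_l$. Expose $M_{[n-2l]}$, and at step $t$ expose $M_{[n-2l+2t]}$.

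Call a set $\mathcal A\subset[l]$ of size $l-t$ *good* if
$$\Big|f\Big([n-2l+2t]\setminus\bigcup_{a\in\mathcal A}B_a\Big)\Big|\ge n^{-3t}|f(V_0)| .$$
The set $[l]$ is good. It suffices to show that $\emptyset$ is good whp.

At step $t+1$, let $y_a$ be the four entries between $B_a$ and $W_{t+1}$. They form a 4-cycle with two ascents. So Move 3 gives the following.

(★) If $\mathcal A$ is good and $a\in\mathcal A$, then, given all entries other than $y_a$, the set $\mathcal A\setminus a$ is good with probability at least $c$.

Whether $\mathcal A\setminus a$ is good does not depend on $y_b$ for $b\in\mathcal A\setminus a$. So for fixed $\mathcal A$ these events are independent, given all entries other than $(y_a)_{a\in\mathcal A}$.

Fix an integer $h$ and a set $T\subset[l]$ of size $2h$. Start from $\mathcal A=[l]$ and remove one element per step, keeping $\mathcal A$ good, until $|\mathcal A|=h$. Remove an element outside $T$ whenever possible. The process gets stuck with probability at most $\sum_{r>h}(1-c)^r$.

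Call a step *wasted* if it removes an element of $T$ while $\mathcal A\not\subset T$. While $|\mathcal A\setminus T|=r\ge1$, each step is wasted with conditional probability at most $(1-c)^r$. So the expected number of wasted steps is at most
$$\sum_{r\ge1}\frac{(1-c)^r}{1-(1-c)^r}\le c^{-2}.$$
If the final set is not contained in $T$, then more than $h$ steps were wasted. Hence $T$ contains a good set of size $h$, except with probability $C/h$.

Apply this to $2m$ disjoint sets $T$, with $m$ fixed. By Markov's inequality, there are $m$ disjoint good sets of size $h$, except with probability $2C/h$.

**Stage 3: the last $h$ steps.** Suppose that $\mathcal A_1,\dots,\mathcal A_{m'}$ are disjoint good sets of the same positive size. Pick $a_j\in\mathcal A_j$, and condition on all entries except $y_{a_1},\dots,y_{a_{m'}}$.

In any family, at most four arcs touch the new pair of vertices. So each term of $f$ involves at most four of the $y_{a_j}$. By (★) and Lemma 8, at least $cm'/2$ of the indices $j$ have $\mathcal A_j\setminus a_j$ good, except with probability $C(m')^{-1/256}$.

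Iterating $h$ times shows that $\emptyset$ is good, except with probability at most
$$o(1)+2C/h+Ch\big((c/2)^hm\big)^{-1/256}.$$
Let $n\to\infty$, then $m\to\infty$, and then $h\to\infty$. ∎

## 6. Proofs of Theorems 3 and 1

Assume first that the model is not antisymmetric. By (5), Corollary 7 and Proposition 9, whp
$$|p_n(z)|\ge n^{-C(n-\nu)}|\alpha|^n\|H_\nu\|\,\|\Lambda_z\|_{\nu-1},\tag{9}$$
with a failure probability that is uniformly small in $z$. By (5) and Lemma 4,
$$\mathbb E|p_n(z)|^2\le n^C|\alpha|^{2n}\|H_n\|^2\|\Lambda_z\|_n^2 .\tag{10}$$
Note that $\|H_\nu\|\ge\|H_n\|$. Put $\phi_r=(-\alpha)^{-r}\mathrm{He}_r(z;-\alpha/n)/\|H_r\|$, so that $\|\Lambda_z\|_r^2=\sum_{j\le r}|\phi_j|^2$.

**Proof of Theorem 3.** For $z\in K$ and $n/2\le r<n$, the Hermite recurrence gives $|\phi_{r+1}|\le C(|\phi_r|+|\phi_{r-1}|)$. Hence $\|\Lambda_z\|_n\le C^{n-\nu}\|\Lambda_z\|_{\nu-1}$. Since $(n-\nu)\log n=o(n^{0.95})$, the lower bound follows from (9) and (10). The upper bound is Markov's inequality. ∎

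**Proof of Theorem 1(a).** For real $t$ with $|t|<|\alpha|$, Mehler's formula gives
$$\sum_{r\ge0}t^r|\phi_r|^2=\frac{e^{n\psi(t)}}{\sqrt{1-t^2/|\alpha|^2}},\qquad\psi(t)=\frac{t|z|^2+t^2\operatorname{Re}(z^2/\alpha)}{|\alpha|^2-t^2}.\tag{11}$$
If $z=w-\alpha\bar w$, then
$$\psi'(1)=\frac{|z+\alpha\bar z|^2}{(|\alpha|^2-1)^2}=|w|^2 .$$
On $K$ this is bounded by a constant less than 1. So some fixed $t\in(1,|\alpha|)$ satisfies $\psi(t)-\log t\le\psi(1)-c$ on $K$. The terms with $r\ge\nu$ in $\sum_r|\phi_r|^2$ then total at most $Ct^{-\nu}e^{n\psi(t)}=o(e^{n\psi(1)})$.

Therefore $\|\Lambda_z\|_{\nu-1}^2$ and $\|\Lambda_z\|_n^2$ both equal $e^{n\psi(1)+O(1)}$. Also $\|H_n\|^2=e^{-n+O(\log n)}$. Thus (9) gives the lower bound in (a), and (10) gives
$$\mathbb E|p_n(z)|^2\le n^Ce^{2n\mathcal U(z)}.\tag{12}$$
The upper bound in (a) follows by Markov's inequality.

Now suppose the model is antisymmetric. Odd cycles cancel, so $Z_N(V)$, evaluated at $M$, has the parity of $|V|$. Replace $\Lambda_z$ by its composition with the projection onto polynomials with the parity of $n$. This preserves (5).

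In Stage 1 of Proposition 9, once the derivatives are removed, the nonvanishing of $f$ forces the size of the current set to be congruent to $n$ modulo 2. So at most one 6-cycle is needed in place of the odd cycles. For a 6-cycle, $\Pi$ is real and not identically zero, so Move 3 applies. Hence (9) holds for the new functional.

For $z\ne0$ we have $\psi(-1)<\psi(1)$. So by (11) at $t=\pm1$, each parity class carries a fraction $\frac12+o(1)$ of $\sum_r|\phi_r|^2$. The same bounds follow. ∎

**Proof of Theorem 1(b) and (c).** For (b), take $z_0=0$, $r_n=1$ and $\Omega'=\Omega$. For (c), take $\Omega'=\mathbb C$. Put
$$g_n(\zeta)=\frac{\log|p_n(z_0+r_n\zeta)|-n\,\mathcal U(z_0+r_n\zeta)}{nr_n^2}.$$
Since $nr_n^2\ge n^{0.96}$, part (a) gives $g_n(\zeta)\to0$ in probability for each $\zeta\in\Omega'$. By (12) and Jensen's inequality, $\mathbb Eg_n^+\to0$ locally uniformly on $\Omega'$.

The function $g_n+|\zeta|^2/(2(|\alpha|^2-1))$ is subharmonic. So on a closed disk in $\Omega'$ with center $\zeta_0$ and radius $\varepsilon$, the mean of $g_n$ is at least $g_n(\zeta_0)-C\varepsilon^2$. Using $|g_n|=2g_n^+-g_n$, we see that the mean of $|g_n|$ on the disk is at most $C\varepsilon^2+o_{\mathbb P}(1)$.

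A compact subset of $\Omega'$ is covered by $O(\varepsilon^{-2})$ such disks, and $\varepsilon$ is arbitrary. Hence $g_n\to0$ in $L^1_{\rm loc}(\Omega')$ in probability. For $\varphi\in C_c^\infty(\Omega')$ this gives
$$\frac1{nr_n^2}\sum_{j=1}^n\varphi\Big(\frac{z_j-z_0}{r_n}\Big)-\frac{\int\varphi\,dA}{\pi(|\alpha|^2-1)}=\frac1{2\pi}\int g_n\,\Delta\varphi\,dA\to0 .$$
This proves (c). It also proves (b), because $\Omega$ has area $\pi(|\alpha|^2-1)$, so the limit on $\Omega$ already has total mass one. ∎

## 7. Proof of Theorem 2

By (4),
$$\tilde p(x):=\beta^{-n}p_n(\beta x)=\sum_{m=0}^nb_mH_{n-m}(x),\qquad b_m=\beta^m\sum_{d(\mathcal F)=m}N^{|\mathcal F|}X_{\mathcal F}.$$
The polynomial $\Phi_n(\omega)=\sum_mb_m\omega^m$ is $Q_{n,\alpha}(\omega/\beta)$ in the notation of [KL]. It is proved in [KL, §8.5] that $Q_{n,\alpha}\Rightarrow Q_\alpha$ locally uniformly on $\{|\alpha u|<1\}$. In our notation, $\Phi_n\Rightarrow e^{\mathsf h}$ locally uniformly on $|\omega|<1/|\beta|$.

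Since $\Phi_n$ determines $p_n$, Skorokhod's theorem lets us assume that this convergence is almost sure. Fix $r>1$ with $r^2<1/|\beta|$. Then each $b_m$ converges to the corresponding Taylor coefficient of $e^{\mathsf h}$, and $|b_m|\le Cr^{-2m}$. In this section $C$ may be random.

**High degrees.** Let $f=\sum_{m>\log^2n}b_mH_{n-m}$. By Lemma 4,
$$\mathbb E\|f\|^2\le|\alpha|^{\log^2n}n^C\|H_n\|^2 .$$
By Borel–Cantelli, almost surely $\|f\|\le n^{-2}\|H_n\|$ for large $n$.

Expand any $g\in\mathcal P_{n-1}$ in the basis $\ell_i$ of (3), taken with $\nu=n$. Since $\ell_j(t_j)=nH_{n-1}(t_j)$,
$$|g(t_j)|\le\sqrt n\,|H_{n-1}(t_j)|\,\|g\|/\|H_n\|.$$
Apply this to $g=f(\cdot+\zeta/n)$ and use (2). For $|\zeta|\le L$ we obtain
$$|f(t_j+\zeta/n)|\le e^Ln^{-3/2}|H_{n-1}(t_j)|.\tag{13}$$

**Low degrees.** Put $x=t_j+\zeta/n$ and $u_m(\zeta)=H_{n-m}(x)/H_{n-1}(t_j)$. Then $u_0(0)=0$ and $u_1(0)=1$. The Hermite identities give
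$$u_0'=u_1,\qquad u_1'=xu_1-u_0,\qquad(1-m/n)\,u_{m+1}=xu_m-u_{m-1}.$$
Write $t_j=\omega+\omega^{-1}$. Solutions of linear differential equations depend continuously on the coefficients. Together with the recurrence, this shows that for each fixed $m$,
$$u_m(\zeta)-\frac{\omega^me^{\omega\zeta}-\omega^{-m}e^{\zeta/\omega}}{\omega-\omega^{-1}}\to0,\tag{14}$$
uniformly in $j$ and $|\zeta|\le L$. The fraction is $O(m+1)$.

For $m\le\log^2n$, the transfer matrices of the recurrence are within $o(1)$ of
$$T=\begin{pmatrix}t_j&-1\\1&0\end{pmatrix}.$$
We have $\|T^m\|\le C(m+1)$ uniformly for $t_j\in[-2,2]$. Choose a fixed $m_0$ with $C(m_0+1)<r^{m_0}$, and group the transfer matrices in blocks of length $m_0$. This gives $|u_m|\le Cr^m$ for $m\le\log^2n$.

Now multiply (14) by $b_m$ and sum over $m\le\log^2n$, using dominated convergence. Together with (13), this proves (a).

**Zeros.** With $\omega=e^{\mathrm i\vartheta}$,
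$$\Theta(t,\zeta)=e^{(\mathsf h(\omega)+\mathsf h(1/\omega)+t\zeta)/2}\;\frac{\sin\big((\zeta-Y(t))\sin\vartheta\big)}{\sin\vartheta}.$$
Fix $0<\varepsilon\le1$. This function has exactly one zero in the disk $|\zeta-Y(t)|\le\varepsilon$. On the boundary of the disk its modulus is bounded below, uniformly in $t$. By Rouché's theorem, for large $n$ each disk of radius $\varepsilon/n$ about $t_j+Y(t_j)/n$ contains exactly one zero of $\tilde p$.

The same argument applied to $u_0$, with $\varepsilon=1$, shows that $t_{j+1}-t_j\ge1/n$ for large $n$. Since $Y$ is Lipschitz, the $n$ disks are disjoint when $\varepsilon<1/4$ and $n$ is large. So they contain all the zeros, and the zeros are simple. Letting $\varepsilon\to0$ proves (b).

If $-1<\alpha<0$, then $\beta$, $Y$ and the coefficients of $\tilde p$ are real. Each disk is symmetric under conjugation, so its unique zero is real. This proves (c). ∎
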